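\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\textbf{\large POLES OF THE $p$-ADIC ZETA FUNCTION ASSOCIATED TO A MATRIX IN DIMENSION TWO}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix $A$ of polynomials in two variables defines an ideal in arbitrarily many variables, generated by the entries of $A(x,y)u$. We prove the monodromy conjecture for these ideals over every $p$-adic field, with no assumption on the matrix or on its reduction. Moreover, if a pole of order $\mu$ has non-integral real part, then this real part is a root of multiplicity at least $\mu$ of the Bernstein--Sato polynomial. The same follows for any three bilinear forms.

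Afterwards we consider any number of quadratic forms. We show, again at every prime, that the non-trivial poles are bounded by the minimal exponent.
\end{abstract}

\begin{center}\footnotesize\emph{2020 Mathematics Subject Classification.} 11S40, 14F10, 14E15, 32S40.\end{center}

\section{Introduction}

We begin with the zeta function of an ideal and the main conjecture about its poles. Then we describe the ideals that are studied here.

Let $K$ be a finite extension of $\mathbb Q_p$, with valuation ring $\OO$, uniformizer $\varpi$ and residue field of cardinality $q$. We fix an embedding $K\subset\C$ and write $\|\cdot\|$ for the maximum norm. To an ideal $\I=(f_1,\dots,f_m)\subset K[z_1,\dots,z_d]$ and a Schwartz--Bruhat function $\Phi$ one associates the \emph{Igusa zeta function}
$$Z_\I(s,\Phi)=\int_{K^d}\Phi(z)\,\|(f_1(z),\dots,f_m(z))\|^s\,|dz|.$$
It is a rational function of $q^{-s}$, and a principalization of $\I$ gives a list of candidate poles \cite{VZ}. Most candidates are not poles.

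Budur, Musta\c t\u a and Saito \cite{BMS} attached to $\I$ a Bernstein--Sato polynomial $b_\I(s)$. We normalize it so that a smooth subvariety of codimension $r$ has $b_\I(s)=s+r$. Let $s_0$ be the real part of a pole of order $\mu$ of $Z_\I(s,\Phi)$. The \emph{strong monodromy conjecture} predicts that $s_0$ is a root of $b_\I$ of multiplicity at least $\mu$. The \emph{monodromy conjecture} predicts only that $e^{2\pi is_0}$ is an eigenvalue of the Verdier monodromy of $\I$. Every root of $b_\I$ yields such an eigenvalue \cite[Corollary 2.8]{BMS}. Both conjectures are usually stated for almost all completions of a number field, see \cite{Denef,Mu}.

For a plane curve the fundamental result is due to Loeser \cite{Lo}. We refer to \cite{Bl} for the multiplicities and to \cite{Tan} for tuples of curves. For ideals in two variables, Van Proeyen and Veys determined the poles in \cite{VV1} and showed in \cite{VV2} that they induce eigenvalues. In arbitrary dimension the poles are known to be roots for monomial ideals \cite{HMY} and for hyperplane arrangements \cite{DY}. For one polynomial in $d$ variables this is also known for the motivic poles of order $d$ \cite{NX} or $d-1$ \cite{Es}, and for those coming from the log canonical model \cite{BSZ}.

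\medskip

In this paper the methods of dimension two are made to work in any number of variables. Let $A$ be a non-zero $m\times n$ matrix over $K[x,y]$, and let
$$\I_A\subset K[x,y,u_1,\dots,u_n]$$
be generated by the entries of $Au$. These are the ideals that define symmetric algebras of modules over $K[x,y]$.

\begin{theorem}\label{main}
Let $K$ be any $p$-adic field, and let $s_0$ be the real part of a pole of order $\mu$ of $Z_{\I_A}(s,\Phi)$.
\begin{enumerate}
\item If $s_0\notin\Z$, then $s_0$ is a root of $b_{\I_A}$ of multiplicity at least $\mu$.
\item In all cases, $e^{2\pi is_0}$ is an eigenvalue of the Verdier monodromy of $\I_A$.
\end{enumerate}
\end{theorem}

A matrix with one column corresponds to an ideal in two variables. A matrix of linear polynomials leads to the following statement.

\begin{corollary}\label{bilinear}
Both assertions hold for every non-zero ideal generated by at most three bilinear forms on $K^m\times K^n$, when $\Phi$ is the characteristic function of $\OO^{m+n}$.
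\end{corollary}

Our second theorem allows any number of quadratic equations, but concerns only the first non-trivial pole. Let $Q_1,\dots,Q_d$ be quadratic forms in $n$ variables over $K$, not all zero. Consider $g=\sum y_iQ_i(u)$ on $(\C^d\setminus\{0\})\times\C^n$. Let $-\widetilde\alpha$ be the largest root of $b_g(s)/(s+1)$, and let $\widetilde\mu$ be its multiplicity. When the $Q_i$ define a complete intersection of codimension $d$, the number $\widetilde\alpha$ is its minimal exponent \cite{CDMO}.

\begin{theorem}\label{quadrics}
Let $K$ be any $p$-adic field and $\I=(Q_1,\dots,Q_d)$. Then $(1-q^{-s-d})Z_\I(s,\Phi)$ is holomorphic for $\Re(s)>-\widetilde\alpha$, and its poles on the line $\Re(s)=-\widetilde\alpha$ have order at most $\widetilde\mu$.
\end{theorem}

The corresponding pole of the complex zeta function of a hypersurface was determined in \cite{DLY}.

\begin{remark}
These results fall short of the conjecture for arbitrary ideals. Even for $\I_A$, we do not prove that an \emph{integral} real part of a pole is a root of $b_{\I_A}$.
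\end{remark}

In Section 2 we integrate out the variables $u$ and obtain zeta functions of two consecutive ideals of minors. In Section 3 we do the same with the functional equation that defines $b_{\I_A}$. Generic Gram determinants then take over the role of the generic curve of \cite{VV1}. As in \cite{Lo}, roots will come from residues along exceptional curves. However, one of the two ideals can occur with a positive exponent. So the inequality $\alpha_i<1$ of \cite{Lo,VV1} is lost, and we cannot rely on the residue forms being non-exact. In Section 4 we overcome this by following the constants of integration through the dual graph. Section 5 proves Theorem \ref{main}, and Section 6 the other two statements.

\section{Reduction to dimension two}

For a matrix $M$ we write $\Lambda^jM$ for the matrix of its $j\times j$ minors, with $\Lambda^0M=1$. Counting kernels by means of minors is a familiar device, see e.g.\ \cite{Ro}. We need it in the following form.

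\begin{lemma}\label{fibre}
Let $M$ be an $m\times n$ matrix of rank $r$ over $K$. Put $\gamma_0=0$ and $\gamma_j=(1-q^{-j})/(1-q^{-s-j})$ for $j\ge1$. For $\Re(s)>0$ we have
$$\int_{\OO^n}\|Mu\|^s\,|du|=\sum_{j=1}^r(\gamma_j-\gamma_{j-1})\,\|\Lambda^jM\|^{s+j-1}\,\|\Lambda^{j-1}M\|^{-s-j}.$$
\end{lemma}

\begin{proof}
Let $e_1\le\dots\le e_r$ be the orders of the elementary divisors of $M$. Put $e_{r+1}=\infty$ and $d_j=e_1+\dots+e_j$. For $e_j\le a<e_{j+1}$, the set where $\|Mu\|=q^{-a}$ has measure $(1-q^{-j})q^{d_j-ja}$. These values of $a$ contribute $\gamma_j(\psi_j-\psi_{j+1})$, where $\psi_{r+1}=0$ and
$$\psi_j=q^{d_{j-1}-(s+j-1)e_j}=\|\Lambda^jM\|^{s+j-1}\|\Lambda^{j-1}M\|^{-s-j}.$$
Now sum over $j$.
\end{proof}

Note that $|\psi_j|\le\|M\|^{\Re(s)}$, so for $M=A(x,y)$ each term is locally integrable.

A Schwartz--Bruhat function is a linear combination of products $\varphi(x,y)\chi(u)$. Since $\|Au\|$ is invariant under scaling $u$ by $\OO^\times$, we may assume that $\chi$ is invariant too. Then $\chi$ is a linear combination of characteristic functions of lattices. Indeed, for $a\notin\varpi^c\OO^n$ we have
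$$\OO^\times a+\varpi^c\OO^n=(\OO a+\varpi^c\OO^n)\setminus(\varpi\OO a+\varpi^c\OO^n).$$
A linear change of the variables $u$ turns a lattice into $\OO^n$ and does not change $b_{\I_A}$. The poles of the $\gamma_j$ have integral real part. Hence it suffices to prove the first part of Theorem \ref{main} for the integrals
$$Z_j(s)=\int_{K^2}\varphi\;\|\Lambda^jA\|^{s+j-1}\,\|\Lambda^{j-1}A\|^{-s-j}\,|dx\,dy|,\qquad 1\le j\le\operatorname{rank}A.$$

We fix $j$ and a rational number $s_0$. Let $I_l\subset K[x,y]$ be the ideal of $l\times l$ minors of $A$. We take a composition of blow-ups $\sigma:Y\to\mathbb A^2$, defined over $K$ and with centers above $V(I_j)$, that principalizes both $I_{j-1}$ and $I_j$. Let $E_i$ be the geometric components of the simple normal crossings divisor $\sigma^{-1}V(I_j)$. We also blow up the $K$-rational crossings of conjugate curves, so that every $E_i$ through a point of $Y(K)$ is defined over $K$.

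Let $E$ be one of these curves. Write $d_l$ for the order of $I_l$ along $E$, and $\nu-1$ for the order of $\sigma^*(dx\wedge dy)$. The \emph{numerical data} of $E$ are
$$N=d_j-d_{j-1},\qquad k=\nu+(j-1)N-d_{j-1},\qquad \alpha=Ns_0+k.$$
We denote them by $N_i,k_i,\alpha_i$ for $E_i$, and by $N_F,k_F,\alpha_F$ for a curve called $F$. The number $N$ is the order of the $j$th elementary divisor of $A$ over the local ring of $E$. Since $d_j>0$, we have $N>0$.

For $l\in\{j-1,j\}$, dividing $\Lambda^lA$ by a local generator of $I_l\OO_Y$ gives a nowhere vanishing matrix $m_l$, well defined up to a scalar. An exceptional curve is \emph{dicritical} if the projective class of $m_{j-1}$ or of $m_j$ is non-constant on it.

Suppose that $\alpha_E=0$. For $P\in E$, let $N_P,k_P,\alpha_P$ be the data of the other curve through $P$. If there is none, we put $N_P=0$ and $k_P=\alpha_P=1$. We call $P$ \emph{neutral} if $\alpha_P=1$ and $N_E$ divides $N_P$.

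\begin{proposition}\label{poles}
Suppose that $Z_j$ has a pole with real part $s_0$. Then there is a curve $E$ with $\alpha_E=0$ that satisfies one of the following conditions:
\begin{enumerate}
\item $E$ meets another curve with $\alpha=0$;
\item $E$ is not exceptional;
\item $E$ is dicritical;
\item $E$ is exceptional and has at least three points that are not neutral.
\end{enumerate}
The order of the pole is at most two, and it is one unless some curve satisfies the first condition.
\end{proposition}

\begin{proof}
In suitable coordinates on a small polydisc of $Y(K)$, the integrand is a monomial $\prod|z_i|^{N_is+k_i-1}$ times a factor $cc'^s$. This shows that the real parts of the poles are among the $-k_i/N_i$, and it gives the statement about the order.

Suppose that no curve with $\alpha=0$ satisfies one of the conditions. Take such a curve $E$ with $E(K)\ne\emptyset$, so that $E\cong\mathbb P^1_K$. Let $N,k$ be its data, and let $s_1$ satisfy $q^{Ns_1+k}=1$. We must show that $E$ contributes zero to the residue at $s_1$.

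Since $E$ is not dicritical, there is a minor $g_l$ that generates $I_l\OO_Y$ at all points of $E$, and $\|\Lambda^lA\|/|g_l|$ is constant near $E(K)$. Choose $t\in K(Y)$ of order one along $E$, and put
$$h=\frac{g_j}{t^Ng_{j-1}}\Big|_E,\qquad \omega=\Res_E\big(t^{-k}g_j^{\,j-1}g_{j-1}^{-j}\,dx\wedge dy\big).$$
By the local description, the contribution of $E$ is a multiple of the principal value of $\int_{E(K)}|h|^{s_1}|\omega|$. Here principal value means that the geometric series around each point of $E(K)$ is summed formally.

Let $\tau_P$ be the local intersection number of $E$ and $\operatorname{div}(t)-E$ at $P$. Then
$$\ord_Ph=N_P-N\tau_P,\qquad \ord_P\omega=k_P-1-k\tau_P.$$
Taking degrees gives $\sum_P(\alpha_P-1)=-2$. If there are two non-neutral points, their $\alpha_P$ are therefore opposite. They are non-zero, so the two points are not conjugate. Hence there is a coordinate $z$ over $K$ such that all points other than $0$ and $\infty$ are neutral.

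At a neutral point, $(\ord_Ph,\ord_P\omega)$ is an integral multiple of $(N,k)$. So, up to constants, $h=z^a\rho^N$ and $\omega=z^{a'}\rho^kdz$ with $\rho\in K(z)$. As $|\rho|^{Ns_1+k}=1$, our density is a multiple of $|z|^{\beta-1}|dz|$, where $\Re(\beta)\ne0$ is the value of $\alpha_P$ at $z=0$. Its principal value is
$$(1-q^{-1})\left(\frac1{1-q^{-\beta}}+\frac{q^\beta}{1-q^\beta}\right)=0.\qedhere$$
\end{proof}

\begin{example}\label{ex}
Take $\I_A=(xu_1+yu_2,\;yu_1+x^2u_2)$ and $j=2$. Then $I_1=(x,y)$ and $I_2=(x^3-y^2)$. The three exceptional curves of the resolution of the cusp have $(N,k)=(1,2)$, $(2,4)$, $(4,7)$, and the strict transform has $(1,2)$. The only non-integral candidate is $-7/4$. On the last exceptional curve we find $\alpha_P=\frac14,\frac12,\frac14$, so the fourth condition holds.
\end{example}

\begin{remark}
For $A=\operatorname{diag}(f_1,f_1f_2)$, the integrand of $Z_2$ is $|f_1|^s|f_2|^{s+1}$ where $|f_2|\le1$. So values $\alpha_P>1$ really occur, even on a minimal principalization.
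\end{remark}

\section{Generic Gram determinants}

In this section and the next one we work over $\C$. Choose a general quadratic form $Q$ on $\C^m$ and a general basis $\epsilon_1,\dots,\epsilon_n$ of $\C^n$. Let $G_l\in\C[x,y]$ be the Gram determinant of $A\epsilon_1,\dots,A\epsilon_l$ with respect to $Q$, with $G_0=1$. For $l\in\{j-1,j\}$ we define an effective divisor $H_l$ by
$$\operatorname{div}(\sigma^*G_l)=2\sum_id_l(E_i)E_i+H_l,$$
and we put $H=H_{j-1}\cup H_j$.

\begin{lemma}\label{generic}
The curve $H$ contains no $E_i$ and no intersection point of two $E_i$. For an exceptional curve $F$ we have the following.
\begin{enumerate}
\item $H_{j-1}$ and $H_j$ have no common point on $F$, and their local intersection numbers with $F$ are at most two.
\item Suppose that $F$ is dicritical. After replacing $A$ by its transpose if necessary, one of the $H_l$ meets $F$ transversely in at least two points.
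\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_l=m_l(\epsilon_1\wedge\dots\wedge\epsilon_l)$. This is a decomposable vector at every point of $Y$, and $H_l$ is defined by its Gram determinant. At a given point, $w_l$ and its Gram determinant are non-zero for general choices. This proves the first sentence.

For $P\in F$, the equation $w_l(P)=0$ defines a proper closed subset of the Grassmannian of $l$-planes in $\C^n$. No hypersurface in the variety of flags $U_{l-1}\subset U_l$ is a pull-back from both Grassmannians, because any two flags are joined by a chain of fibres. So each of the following conditions on the basis has codimension at least two:
\begin{itemize}
\item $w_{j-1}(P)=w_j(P)=0$;
\item $m_l(P)(\epsilon_1\wedge\dots\wedge\epsilon_{l-1}\wedge v)=0$ for all $v$.
\end{itemize}
As $F$ is a curve, a general basis satisfies neither condition at any point of $F$.

We use Bertini's theorem in this form: a multiple zero of the general member of a family is also a zero of its derivatives with respect to the parameters. Varying $\epsilon_l$, we see that $w_l|_F$ has only simple zeros. Removing them gives a morphism $W_l$ from $F$ to the Grassmannian of $l$-planes in $\C^m$. The divisor $H_l|_F$ is twice the divisor of these zeros, plus the divisor of the discriminant of $Q|_{W_l}$. For general $Q$, the discriminants do not vanish at the zeros of $w_{j-1}$ and $w_j$.

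For fixed $P$, the forms $Q$ that have corank at least two on $W_l(P)$ have codimension at least two. So do the forms that degenerate on both $W_{j-1}(P)$ and $W_j(P)$, since for $j\ge2$ the two discriminants are irreducible polynomials of different degrees. At a form of corank one, the discriminant has a non-zero derivative with respect to $Q$. So for general $Q$ the two discriminants have only simple zeros on $F$, and no common zero. This proves (1).

The discriminant of $Q|_{W_l}$ has $2\deg W_l$ zeros, so (2) holds if some $W_l$ is non-constant. Suppose that $W_l$ is constant both for $A$ and for its transpose. For general decomposable $w$ and $w'$, the section $\langle w',m_lw\rangle$ on $F$ is then, up to a scalar, independent of $w'$ and also of $w$. So $m_l$ is projectively constant on $F$. This cannot hold for both values of $l$.
\end{proof}

From now on we assume that $s_0\notin\Z$. We write $b=b_{\I_A}$ and
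$$\Psi_s=G_j^{(s+j-1)/2}\;G_{j-1}^{-(s+j)/2}.$$

\begin{proposition}\label{equation}
There is an identity with finitely many terms
$$b(s)\,\Psi_s=\sum_\beta\partial_{x,y}^\beta\,(r_\beta\Psi_s),\qquad r_\beta\in\C[x,y,(G_{j-1}G_j)^{-1}]\otimes\C[s]_{(s-s_0)},$$
such that $\ord_{E_i}r_\beta\ge N_i$ for all $i$ and $\beta$.
\end{proposition}

\begin{proof}
We take the coordinates $u$ with respect to the basis $\epsilon$. Let $\delta$ be the delta function of the graph $T=Au$, where $T=(T_1,\dots,T_m)$. By the definition in \cite{BMS}, the element $b(-\sum\partial_{T_i}T_i)\delta$ is a sum of terms $DT^\lambda\partial_T^{\lambda'}\delta$. Here $|\lambda|>|\lambda'|$, and $D$ is a differential operator in $x,y,u$ with polynomial coefficients. We pair this relation with $Q(T)^{s/2}$, which is homogeneous of degree $s$. This gives
\begin{equation}\label{first}
b(s)\,Q(Au)^{s/2}=\sum\partial_{x,y}^\beta\,\partial_u^{\beta'}\Big(f(x,y,u,s)\,R(Au)\,Q(Au)^{s/2-l}\Big),
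\end{equation}
where in each term $f$ is a polynomial and $R$ is a form of degree at least $2l+1$.

\emph{Integration.} Split $u=(u',u'')$ and $A=(A'|A'')$ after the first $j-1$ columns. Identify $Q$ with its matrix, and put
$$S={}^t\!A'QA',\quad C=S^{-1}\,{}^t\!A'QA'',\quad B=A''-A'C,\quad v=u'+Cu'',\quad \rho=Q(Bu'').$$
Then $Au=A'v+Bu''$ and $Q(Au)={}^tvSv+\rho$.

Suppose for a moment that $A$ and $u''$ are real and general, that $Q$ is positive definite and that $\Re(s)\ll0$. For a form $\phi(v)$ of degree $2a$ we have
$$\int\phi(v)\,Q(Au)^{s/2-l}\,du'=\pi^{\frac{j-1}2}\,\frac{\Gamma(l-a-\frac{s+j-1}2)}{\Gamma(l-\frac s2)}\;\rho^{a-l}\langle\phi\rangle\;\frac{\rho^{(s+j-1)/2}}{(\det S)^{1/2}},$$
where $\langle\phi\rangle$ is the Gaussian moment with covariance $\frac12S^{-1}$. Forms of odd degree give zero. We divide by the constant in front for $a=l=0$. The gamma factor then becomes a rational function of $s$ with only integral poles.

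The resulting formula defines a linear operator $L$. For real data it is well defined, it kills derivatives in $u'$, and it commutes with derivatives in $u''$ and in the entries of $A$. These properties are algebraic identities, so they hold for complex data as well. By the chain rule, $L$ commutes with $\partial_x$ and $\partial_y$.

We apply $L$ to (\ref{first}), carry out the derivatives in $u''$, and set $u''=(1,0,\dots,0)$. Then $\det S=G_{j-1}$ and $\rho=G_j/G_{j-1}$. So we obtain an identity of the required form.

\emph{Orders.} Let $\OO_E$ be the local ring of one of the curves, with uniformizer $t$. Write $A'=U\Delta V$ in Smith form. Here $V$ is invertible, $\Delta$ is diagonal, and the columns of $U$ are part of a basis of $\OO_E^m$.

We have $\ord\det\Delta\ge d_{j-1}$, and $\ord G_{j-1}=2d_{j-1}$ by Lemma \ref{generic}. It follows that $\ord\det\Delta=d_{j-1}$ and that ${}^tUQU$ is invertible over $\OO_E$. For $j\ge2$, the diagonal entries of $\Delta$ then have order at most $d_{j-1}-d_{j-2}\le N$. Consequently the matrices
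\begin{equation}\label{cov}
t^{2N}S^{-1},\qquad t^NA'S^{-1},\qquad A'S^{-1}\,{}^t\!A'
\end{equation}
have entries in $\OO_E$, and $\OO_E^m$ is the direct sum of the image of $U$ and its orthogonal complement.

The $(j-1)\times(j-1)$ minors of $A$ have order at least $d_{j-1}$. By Cramer's rule, $C$ therefore has entries in $\OO_E$. The exterior product of the columns of $A'$ with a column of $B$ has order at least $d_j$. Since that column lies in the complement, it is divisible by $t^N$. Hence $\widetilde\rho=t^{-2N}\rho$ belongs to $\OO_E[u'']$.

So $u$ and $t^{-N}Au$ are linear forms over $\OO_E$ in $u''$, $v$ and $t^{-N}A'v$. By (\ref{cov}), the covariances of the last two vectors lie in $\OO_E[u'']$ after multiplication by $\rho$. By Wick's formula and the inequality $\deg R-2l\ge1$, the operator $L$ sends each bracket in (\ref{first}) into
$$t^N\;\OO_E[u'',\widetilde\rho^{\,-1}]\otimes\C[s]_{(s-s_0)}\cdot\rho^{(s+j-1)/2}(\det S)^{-1/2}.$$
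This module is stable under the derivatives in $u''$. Finally, $\widetilde\rho$ becomes a unit at $u''=(1,0,\dots,0)$, because $\ord(G_j/G_{j-1})=2N$.
\end{proof}

\section{Relations between residues}

Put $\varepsilon=s-s_0$ and $h=(G_j/G_{j-1})^{1/2}$, so that $\Psi_s=h^\varepsilon\Psi_{s_0}$. Along $E_i$, the function $h$ has order $N_i$. The multivalued form
$$\Omega=\sigma^*(\Psi_{s_0}\,dx\wedge dy)$$
has order $\alpha_i-1$. The restriction of $\Psi_{s_0}$ to an exceptional curve, after removing its order along that curve, has a non-integral exponent at every point of $H$. This follows from Lemma \ref{generic}(1), since $s_0\notin\Z$.

We multiply the identity of Proposition \ref{equation} by $dx\wedge dy$. The terms with $\beta\ne0$ give the differential of a one-form $h^\varepsilon(\eta_0+\varepsilon\eta_1+\cdots)$, whose coefficients are sums of derivatives of the $\pm r_\beta\Psi_s$. Each $\eta_i$ is $\Psi_{s_0}$ times a rational form, with poles only on $H$ and the $E_i$. Write $b=b_0+b_1\varepsilon+\cdots$ and $r_0=\rho_0+\rho_1\varepsilon+\cdots$. The functions $\rho_0$ and $\rho_1$ vanish along all $E_i$, and
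\begin{align}
(b_0-\rho_0)\,\Omega&=d\eta_0,\label{zero}\\
(b_1-\rho_1)\,\Omega&=d\eta_1+\frac{dh}h\wedge\eta_0.\label{one}
\end{align}

Let $F$ be a curve with $\alpha_F\in\Z_{\ge0}$, and let $F^\circ$ be the complement in $F$ of $H$ and of the other $E_i$. Near a point of $F^\circ$, let $t$ be an equation of $F$. There a determination of $\eta_0$ is meromorphic, and $d\eta_0$ has at most a simple pole. So $\eta_0$ is the sum of the differential of a meromorphic function, a holomorphic form, and a form $c\,dt/t$ with $c$ holomorphic. We put $c_F=c|_F$. This multivalued function on $F^\circ$ is a rational function times the leading coefficient of $\Psi_{s_0}$ along $F$. By (\ref{zero}),
\begin{equation}\label{primitive}
dc_F=-b_0\,\omega_F,\qquad\text{where }\ \omega_F=\Res_F\Omega.
\end{equation}
If $\alpha_F>0$, then $\omega_F=0$. If $\alpha_F=0$, then $\omega_F$ has no zeros on $F^\circ$, and it has order $\alpha_P-1$ at an intersection point $P$ with another $E_i$.

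\begin{lemma}\label{corner}
Let $F$ and $F'$ be different curves with $\alpha_F,\alpha_{F'}\in\Z_{\ge0}$.
\begin{enumerate}
\item If $F$ is not exceptional, then $c_F=0$.
\item Let $P\in F\cap F'$, and let $\theta_P$ be the iterated residue of $\Omega$ along $F$ and $F'$ at $P$. Then $\theta_P\ne0$ if and only if $\alpha_F=\alpha_{F'}=0$. The functions $c_F$ and $c_{F'}$ are regular at $P$, and
$$b_0\,\theta_P=0,\qquad \frac{c_{F'}(P)}{N_{F'}}-\frac{c_F(P)}{N_F}=\frac{b_1\,\theta_P}{N_FN_{F'}}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a general point of $F$ the map $\sigma$ is an isomorphism. For $s=s_0$, each $r_\beta\Psi_s$ has integral order at least $N_F+\alpha_F-1\ge0$. So it is holomorphic there, and the same holds for its derivatives and for $\eta_0$.

(2) Since $P\notin H$, all our forms are meromorphic near $P$, and the claim about $\theta_P$ is clear. Choose analytic coordinates with $F=\{t=0\}$, $F'=\{z=0\}$ and $h=t^{N_F}z^{N_{F'}}$. Write
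$$\eta_0=\sum_{a,a'}t^az^{a'}\Big(\lambda_{aa'}\frac{dt}t+\lambda'_{aa'}\frac{dz}z\Big).$$
As $d\eta_0$ is logarithmic, we have $\lambda_{0a'}=0$ for $a'<0$ and $\lambda'_{a0}=0$ for $a<0$. Thus $c_F(P)=\lambda_{00}$ and $c_{F'}(P)=\lambda'_{00}$. In an exact form, the coefficient of $\frac{dt}t\wedge\frac{dz}z$ has no constant term. Taking constant terms in (\ref{zero}) and (\ref{one}) gives $b_0\theta_P=0$ and $b_1\theta_P=N_F\lambda'_{00}-N_{F'}\lambda_{00}$.
\end{proof}

The next proposition is our substitute for the inequality $\alpha_i<1$.

\begin{proposition}\label{vanishing}
Let $E$ be an exceptional curve with $\alpha_E=0$. Let $P$ be an intersection point of $E$ with a curve $F$ such that $\alpha_F\in\Z_{>0}$. Then $c_E(P)=0$, or $P$ is neutral.
\end{proposition}

\begin{proof}
Suppose that $c_E(P)\ne0$. Consider the union of the curves with $\alpha\in\Z_{>0}$, and let $\mathcal C$ be its connected component containing $F$. By (\ref{primitive}), the function $c$ of each curve in $\mathcal C$ is locally constant. By Lemma \ref{corner}(2), all these functions are non-zero. So all curves in $\mathcal C$ are exceptional, by Lemma \ref{corner}(1).

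A non-zero locally constant function cannot have a non-integral exponent. Hence $\mathcal C$ is disjoint from $H$, and every $E_i$ that meets $\mathcal C$ has integral $\alpha_i$. If such an $E_i$ is not in $\mathcal C$, then $\alpha_i\le0$. The divisors of $\Omega$ and $h$ show that
\begin{equation}\label{trivial}
K_Y-\sum_i(\alpha_i-1)E_i\qquad\text{and}\qquad\sum_iN_iE_i
\end{equation}
have degree zero on every curve in $\mathcal C$.

We contract $(-1)$-curves in $\mathcal C$ as long as possible. The result is a smooth surface $Y'$ over $\mathbb A^2$. We denote the images of the curves by $E_i'$. The divisors (\ref{trivial}) are the pull-backs of their images on $Y'$.

Suppose that some curves of $\mathcal C$ survive, and let $M=\sum(\alpha_i-1)E_i'$, with the sum over these curves. Each of them is a smooth rational curve $\Gamma$ with $\Gamma^2\le-2$. So $K_{Y'}\cdot\Gamma\ge0$ and
$$M\cdot\Gamma=K_{Y'}\cdot\Gamma+\sum_{E_i\not\subset\mathcal C}(1-\alpha_i)\,E_i'\cdot\Gamma\ \ge\ E'\cdot\Gamma\ \ge\ 0.$$
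As $M$ is effective, we get $M^2\ge0$. Negative definiteness gives $M=0$. This is impossible, because $E'$ meets one of the curves $\Gamma$.

Thus $\mathcal C$ is contracted to a point $P'$. The curve $E'$ is smooth, being an exceptional curve of $Y'\to\mathbb A^2$. So $E\to E'$ is an isomorphism, and $F$ is the only curve of $\mathcal C$ that meets $E$. Let $\nu'-1$ be the coefficient of $F$ in $K_{Y/Y'}$. Adjunction on $E$ and on $E'$ gives $\nu'-\ord_FE'=1$. Therefore
$$\alpha_F=1-\sum_{E_i\not\subset\mathcal C,\ E_i\ne E}(1-\alpha_i)\ord_FE_i'.$$
Since $\alpha_F\ge1$, no curve $E_i'$ other than $E'$ passes through $P'$, and $\alpha_F=1$. The second divisor in (\ref{trivial}) now gives $N_F=N_E\ord_FE'$. So $P$ is neutral.
\end{proof}

\section{Poles and roots of the Bernstein--Sato polynomial}

We will use the following theorem of Musta\c t\u a \cite{Mu}. If $f_1,\dots,f_m$ generate a non-zero ideal $\I$, and $g=\sum w_if_i$ with new variables $w_i$, then
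\begin{equation}\label{mustata}
b_g(s)=(s+1)\,b_\I(s).
\end{equation}
Taking $g={}^twAu$, we see that $b_{\I_A}$ does not change when $A$ is transposed. Neither do the numerical data.

\begin{theorem}\label{roots}
Let $s_0\notin\Z$. If a curve $E$ with $\alpha_E=0$ satisfies one of the conditions of Proposition \ref{poles}, then $s_0$ is a root of $b_{\I_A}$. If it satisfies the first condition, then this root has multiplicity at least two.
\end{theorem}

\begin{remark}
The first half of the proof studies the logarithmic derivative of a primitive of $\omega_E$. This is close to Esterov's use of the norm of such a primitive in \cite{Es}.
\end{remark}

\begin{proof}
Suppose that $b_0\ne0$. The first condition is excluded by Lemma \ref{corner}(2). The second one is excluded by Lemma \ref{corner}(1) and (\ref{primitive}). So $E\cong\mathbb P^1$, and $\alpha_P\ne0$ for all $P\in E$.

By (\ref{primitive}), $\xi=dc_E/c_E$ is a non-zero rational one-form on $E$, with only simple poles. We examine it at each point $P$.
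\begin{itemize}
\item If $P\in H$ or $\alpha_P\notin\Z_{>0}$, then $1+\ord_P\omega_E$ is non-integral or negative. So this number is the order of $c_E$, and $\xi$ has a pole with this residue.
\item If $P\notin H$, $\alpha_P\in\Z_{>0}$ and $P$ is not neutral, then $c_E(P)=0$ by Proposition \ref{vanishing}. So $\xi$ has a pole.
\item At all other points, $c_E$ is regular and $\omega_E$ does not vanish. So $\xi$ does not vanish.
\end{itemize}
Hence $\xi$ has no zeros, and therefore exactly two poles. This excludes the fourth condition.

If $E$ is dicritical, we transpose $A$ if necessary and apply Lemma \ref{generic}(2). We find two poles of $\xi$ with the same residue. This contradicts the residue theorem. We conclude that $b_0=0$.

Now suppose that two curves with $\alpha=0$ meet, and that $b_1\ne0$. As $b_0=0$, all functions $c_F$ are locally constant. Consider a curve $F$ with $\alpha_F=0$ and $c_F\ne0$ that meets another curve with $\alpha=0$. Then $F$ is exceptional, it is disjoint from $H$, and all $\alpha_P$ on $F$ are integers. By Proposition \ref{vanishing} they are at most one. Since
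$$\sum_P(\alpha_P-1)=\deg\omega_F=-2,$$
the curve $F$ has exactly two points with $\alpha_P=0$, and $\alpha_P=1$ everywhere else. The residues of $\omega_F$ at these two points are opposite.

Starting from the given intersection point, we walk in both directions until we reach a curve with $c=0$. This process stops, because the exceptional curves contain no cycle. We obtain a chain $F_0,\dots,F_l$ with $l\ge1$ and $c_{F_0}=c_{F_l}=0$, whose inner members are of the type just described. Continue one determination of $\Psi_{s_0}$ along the chain. The iterated residue along $F_i$ and $F_{i+1}$ is then the same number $\theta\ne0$ for all $i$. Adding the relations of Lemma \ref{corner}(2) gives
$$0=b_1\,\theta\,\sum_{i=0}^{l-1}\frac1{N_{F_i}N_{F_{i+1}}}.$$
All $N_{F_i}$ are positive, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first part follows from the reduction to the $Z_j$ in Section 2, Proposition \ref{poles} and Theorem \ref{roots}.

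Over a dense open subset of $\mathbb A^2$, the ideal $\I_A$ defines a smooth subvariety of codimension $r=\operatorname{rank}A$. So $-r$ is a root of $b_{\I_A}$. Hence $s_0$ is always congruent modulo $\Z$ to a root, and the second part follows from \cite[Corollary 2.8]{BMS}.
\end{proof}

\begin{example}
For the ideal of Example \ref{ex}, Theorem \ref{roots} shows that $-7/4$ is a root of the Bernstein--Sato polynomial. Over no $p$-adic field does a pole have another non-integral real part.
\end{example}

\section{Other ideals}

Let $\psi$ be an additive character of $K$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$.

\begin{proof}[Proof of Corollary \ref{bilinear}]
Write the forms as ${}^twB_iu$ for $i=1,2,3$. Put $A=y_1B_1+y_2B_2+y_3B_3$ and $g={}^twAu$. Consider the integral of $\psi(\varpi^{-a}g)$ over $\OO^{3+m+n}$. Integrating first in $y$ gives the measure of the set where the three forms have order at least $a$. Integrating first in $w$ gives the measure of the set where $Au$ has order at least $a$. So the given ideal has the same zeta function as $(Au)\subset K[y_1,y_2,y_3,u]$. By (\ref{mustata}) it also has the same Bernstein--Sato polynomial.

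By homogeneity in $y$, this zeta function is $(1-q^{-1})/(1-q^{-s-3})$ times a sum of zeta functions of the three matrices $A|_{y_i=1}$. On $\{y_i\ne0\}$, the ideal $(Au)$ is the pull-back of the ideal of $A|_{y_i=1}$ under a product projection. So the Bernstein--Sato polynomial of the latter divides that of $(Au)$. Now apply Theorem \ref{main}.
\end{proof}

For quadratic forms we compare the $p$-adic integral with a complex one. No cancellation can occur in the complex integral, because the Gaussian integrals over $\C^n$ that we use are positive.

\begin{proof}[Proof of Theorem \ref{quadrics}]
Write $g={}^tuM(y)u$ with $M$ symmetric of generic rank $r$. For $a\in\Z$, let $V(a)$ be the integral of $\Phi$ over the set where all $Q_i$ have order at least $a$, and put
$$\mathcal E(a)=\int_{\|y\|=1}\int_{K^n}\Phi(u)\,\psi(\varpi^{-a}g)\,|du|\,|dy|.$$
Orthogonality of characters gives $V(a)=\mathcal E(a)+q^{-d}V(a-1)$. Hence
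$$(1-q^{-s-d})Z_\I(s,\Phi)=\sum_aq^{-as}\big(\mathcal E(a)-\mathcal E(a+1)\big),$$
and it suffices to show that $\mathcal E(a)=O(q^{-\widetilde\alpha a}a^{\widetilde\mu-1})$ as $a\to\infty$.

\emph{The $p$-adic estimate.} We may assume that $\Phi$ is the characteristic function of a coset of $\varpi^c\OO^n$. Multiply the inner integral by its conjugate and take the difference of the two variables as a new variable $v$. The square of its absolute value is then at most a constant times
$$\operatorname{vol}\{v\in\varpi^c\OO^n:\ \|2\varpi^{-a}M(y)v\|\le q^c\}=O\Big(\big(\max_{0\le l\le r}q^{al}\|\Lambda^lM(y)\|\big)^{-1}\Big).$$

Take a simultaneous principalization over $K$ of the ideals of minors of $M$ on $\mathbb A^d\setminus\{0\}$. Let $d_{l,i}$ and $\nu_i-1$ be the orders of $\Lambda^lM$ and of the Jacobian along the $i$th component. For the set $S$ of components through a point, put
$$J_S(T)=\int_{\mathbb R_{\ge0}^S}\exp\Big(-\sum_i\nu_ix_i-\frac12\max_{0\le l\le r}\Big(lT-\sum_id_{l,i}x_i\Big)\Big)\,dx.$$
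In local coordinates we see that $|\mathcal E(a)|$ is at most a constant times a finite sum of terms $J_S(a\log q)$. The exponent is homogeneous, concave and piecewise linear in $(x,T)$. So there are $\tau_S>0$ and $\mu_S\ge1$ such that $J_S(T)\asymp e^{-\tau_ST}T^{\mu_S-1}$ as $T\to\infty$. We must show that $\tau_S\ge\widetilde\alpha$, and that $\mu_S\le\widetilde\mu$ in case of equality.

\emph{The complex estimate.} Choose a complex point on exactly the components in $S$. Let $\varphi(y)\ge0$ be a smooth function with small compact support that is positive at the image of this point. For $\lambda\in\C$ put
$$\mathcal F(\lambda)=\int\varphi(y)\,e^{-\sum|u_i|^2}e^{i\Re(\lambda g)}=\pi^n\int\varphi(y)\,\det\big(1+|\lambda|^2M\overline M\big)^{-1/2},$$
with Lebesgue measure throughout. The second equality follows by diagonalizing $M$ with a unitary change of the variables $u$. The determinant equals $\sum_l|\lambda|^{2l}\|\Lambda^lM\|_2^2$, with the Euclidean norm on the minors. So $\mathcal F$ is positive, and for $|\lambda|\ge1$ it is at least a positive constant times $J_S(\log|\lambda|^2)$.

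The formula for the Fourier transform of $|\lambda|^{-2s-2}$ gives, for $s<0$ close to zero,
\begin{equation}\label{mellin}
\int_\C\mathcal F(\lambda)\,|\lambda|^{-2s-2}=\pi\,4^{-s}\,\frac{\Gamma(-s)}{\Gamma(s+1)}\int|g|^{2s}\,\varphi(y)\,e^{-\sum|u_i|^2}.
\end{equation}
We continue the last integral meromorphically by iterating the functional equation of $g^s$. Its pole order at $s$ is at most the sum of the multiplicities of $s,s+1,s+2,\dots$ as roots of $b_g$. The factor $1/\Gamma(s+1)$ removes the contribution of the factor $s+1$ of $b_g$. So the right side of (\ref{mellin}) is holomorphic for $-\widetilde\alpha<\Re(s)<0$, and its pole order at $-\widetilde\alpha$ is at most $\widetilde\mu$.

On the left side, the part $|\lambda|\le1$ is holomorphic for $\Re(s)<0$. Since $\mathcal F>0$, Landau's theorem shows that the part $|\lambda|\ge1$ converges for $s>-\widetilde\alpha$. As $s$ decreases to $-\widetilde\alpha$, we therefore have
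$$\int_1^\infty J_S(T)\,e^{-sT}\,dT=O\big((s+\widetilde\alpha)^{-\widetilde\mu}\big).$$
This gives the required bounds on $\tau_S$ and $\mu_S$.
\end{proof}

\end{document}
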